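\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\title{Inverse results on row sequences of Hermite-Pad\'e approximation with divergent denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We locate singularities of a vector of power series from the denominators of a row of its type II Hermite-Pad\'e approximants, without assuming that the denominators converge. L\'opez Lagomasino and Zaldivar Gerpe conjectured that a limit of zeros of the denominators is a system singularity, and a system pole if the convergence is geometric. We show that both conjectures fail in general and prove both under a spectral isolation condition. For the statement on singularities this condition is also necessary when the zeros stay away from $0$ and $\infty$. If the zeros rotate slowly along circles, the singularities forced by their asymptotic behavior are exactly the points which they visit with positive upper density. We also prove a stability estimate with the best possible exponent.
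\end{abstract}

\section{Introduction}

Fix a vector $\mathbf f=(f_1,\ldots,f_d)$ of formal power series and $\mathbf m=(m_1,\ldots,m_d)\in\mathbb N^d$. Put $m=m_1+\cdots+m_d$ and
\[
V=\Big\{\sum_{k=1}^d p_kf_k:\ \deg p_k<m_k\Big\}.
\]
The $n$-th coefficient of a series $F$ is written $F_n$ or $[F]_n$, and $R_0(F)$ is its radius of convergence. We identify a sequence with its generating series.

A denominator of the $(n,\mathbf m)$ type II Hermite-Pad\'e approximant of $\mathbf f$ is a polynomial $q_n\not\equiv0$, $\deg q_n\le m$, such that $q_nf_k-p_{n,k}=\mathcal O(z^{n+1})$ for some polynomials $p_{n,k}$ with $\deg p_{n,k}\le n-m_k$. Equivalently,
\begin{equation}\label{rec}
[q_nF]_n=0,\qquad F\in V.
\end{equation}
\emph{For every system considered below we assume that $q_n$ is unique up to a constant factor for all large $n$.} Then $\dim V=m$, and $q_n$ differs from the denominator of the reduced approximant at most by a power of $z$. Proportional polynomials are identified, and their limits are taken in the distance $\dist(p,q)=\min\|p-q\|$. Here $\|\cdot\|$ is the sum of the moduli of the coefficients and the minimum is over representatives of norm one. We take $\|q_n\|=1$.

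\begin{Definition}[\cite{CCL,LZ1}]
A point $\zeta\in\mathbb C^*=\mathbb C\setminus\{0\}$ is a system singularity if it is a singular point of some $F\in V$ with $R_0(F)=|\zeta|$. It is a system pole of order $\tau\ge1$ if $\tau$ is maximal with the following property: for each $s=1,\ldots,\tau$ some $F\in V$ has a pole of order $s$ at $\zeta$ and no other singularity in $|z|\le|\zeta|$.
\end{Definition}

Let $\lambda(\zeta)$ be the largest $\nu$ such that the $\nu$ zeros of $q_n$ nearest to $\zeta$ tend to $\zeta$. Let $\mu(\zeta)$ be the largest $\nu$ for which they do so at a geometric rate. These indicators go back to Gonchar \cite{Gon}.

The inverse theorems closest to ours start from the hypothesis
\begin{equation}\label{conv}
q_n\to q,\qquad \deg q=m,\qquad q(0)\ne0.
\end{equation}
For $d=1$, Suetin \cite{Sue} proved that all the zeros of $q$ are then singular points; the case $m=1$ is Fabry's ratio theorem. For arbitrary $d$, Cacoq, de la Calle Ysern and L\'opez Lagomasino \cite{CCL} showed that the zeros of $q$ are system poles if the convergence is geometric. By a theorem of Buslaev \cite{Bus}, every nonzero $F\in V$ is singular at one of them at least. L\'opez Lagomasino and Zaldivar Gerpe \cite[Theorems 4.1 and 5.1]{LZ1} proved that if the zeros of $q$ are simple and
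\begin{equation}\label{comb}
F=\sum_{k=1}^dp_kf_k\not\equiv0,\qquad \deg p_k\le m_k-m^*,
\end{equation}
then at least $m^*$ of them are singular points of $F$ in the closure of $D_{m^*-1}(F)$, the largest disk about $0$ where $F$ is meromorphic with at most $m^*-1$ poles. In \cite{LZ2} they showed that all the zeros of $q$ are system singularities, provided that the convergence is geometric on each circle $|z|=R$ carrying more than one zero.

For rows which do not satisfy \eqref{conv}, two conjectures were proposed in \cite{LZ1}:
\begin{itemize}
\item[C1)] a point $\zeta\in\mathbb C^*$ with $\mu(\zeta)\ge1$ is a system pole of order $\mu(\zeta)$;
\item[C2)] a point $\zeta\in\mathbb C^*$ with $\lambda(\zeta)\ge1$ is a system singularity.
\end{itemize}
Both are false. Take
\[
f_1(z)=(1+z+z^2+z^3)e^{z^4},\qquad f_2(z)=z^2f_1(z),\qquad \mathbf m=(1,1).
\]
For large $n$, exactly one of these series has its coefficients of orders $n-2,n-1,n$ all equal, and they are not zero. Hence $q_n$ is unique. It is $1-z$ for odd $n$ and $z(1-z)$ for even $n$. Thus $\lambda(1)=\mu(1)=1$, although $V$ consists of entire functions. The next definition provides the missing hypothesis.

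\begin{Definition}
A limit row along $\Lambda\subset\mathbb N$ is a sequence of polynomials $Q=(Q_k)_{k\in\mathbb Z}$ such that $q_{n_j+k}\to Q_k$ for all $k$, for some $n_j\to\infty$ in $\Lambda$. If $\Lambda$ is not mentioned, it is $\mathbb N$. A solution of $Q$ is a sequence $b=(b_k)_{k\in\mathbb Z}$ with $[Q_kb]_k=0$ for all $k\in\mathbb Z$. A number $r\in(0,\infty)$ is a critical radius if some limit row has a solution $b\ne0$ with $\sup_k|b_k|r^k<\infty$. It is isolated if a neighborhood of it contains no other critical radius.
\end{Definition}

The critical radii are the analogue for \eqref{rec} of the Sacker--Sell spectrum \cite{SS}. If $\lambda(\zeta)\ge1$ then $|\zeta|$ is critical, because $(\zeta^{-k})$ solves every limit row. If $\dist(q_{n+1},q_n)\to0$, the limit rows are constant, and the critical radii are just the moduli of the points of $\mathbb C^*$ at which the zeros accumulate. If $(q_n)$ is asymptotically periodic and its zeros stay in a compact subset of $\mathbb C^*$, there are at most $m$ critical radii.

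Our results are the following.
\begin{enumerate}
\item C1) and C2) hold whenever $|\zeta|$ is an isolated critical radius (Theorem \ref{poles} and Corollary \ref{C2}). For C2) it suffices that $\zeta$ attract zeros on long runs of indices of positive upper density. This follows from the main result, Theorem \ref{main}, which transfers singularities from a limit row to the system.
\item For zeros which stay in a compact subset of $\mathbb C^*$, isolation is the exact condition on the limit rows under which C2) holds (Theorem \ref{nec}).
\item If $\dist(q_{n+1},q_n)\to0$ and only the moduli of the zeros converge, we determine all the singularities forced by the asymptotics of $q_n$ (Theorem \ref{exact}). The theorem of \cite{LZ1} quoted above extends to these rows, with no assumption of simplicity (Corollary \ref{single}).
\item If $q_n$ merely stays within $\delta$ of a polynomial $q$ whose zeros have multiplicity at most $\tau$, there is a singularity within $\mathcal O(\delta^{1/\tau})$ of each zero of $q$ in $\mathbb C^*$ (Theorem \ref{stable}).
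\end{enumerate}
Our counterexamples to C1) and C2) have $d\ge2$; they have no bearing on Gonchar's conjectures for $d=1$.

The use of limits of shifted coefficients to detect singularities is due to Agmon \cite{Agm}; see also Breuer and Simon \cite{BS}. For density conditions in Fabry's theorems on a single series see \cite{Ere}. In \cite{Agm,Sue,LZ1} the remainder of one series is estimated at special indices which depend on that series. The main new ingredient here, Lemma \ref{tails}, estimates the remainders of all the elements of a finite dimensional space simultaneously, at most indices.

\section{Strong attractors and system poles}

We begin with a version for \eqref{rec} of a standard argument in the theory of exponential dichotomies.

\begin{Lemma}\label{dich}
Suppose that $r$ is not critical. For every sufficiently large $n_0$ there is $C$ such that:
\begin{enumerate}
\item[{\rm a)}] $\deg q_n=m$ and $q_n(0)\ne0$ for $n\ge n_0$. If $[q_nx]_n=0$ for $n\ge n_0$, there is a unique $F\in V$ with $F_k=x_k$ for $k\ge n_0-m$, and $\max_{k<n_0}|F_k|\le C\max_{n_0-m\le k<n_0}|x_k|$.
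\item[{\rm b)}] If $h_nr^n\to0$, there is $x=(x_n)_{n\ge0}$ with $[q_nx]_n=h_n$ for $n\ge n_0$ and $\sup|x_n|r^n\le C\sup|h_n|r^n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
There are arbitrarily large $L$ such that, for every sequence $x$ and all $n\ge2L$,
\begin{equation}\label{apriori}
|x_n|r^n\le\tfrac12\max_{|k-n|\le L}|x_k|r^k+L\max_{|k-n|\le L-m}\big|[q_kx]_k\big|r^k .
\end{equation}
Otherwise take a counterexample for each large $L$, normalize it by $x_n=1$, and shift $n$ to the origin. Along a subsequence we obtain a solution of a limit row with $b_0=1$ and $|b_k|r^k\le2$, which is impossible.

Let $q_n$ be unique for $n\ge n_0$ and take $L\ge n_0$. If $\deg q_n<m$ or $q_{n+1}(0)=0$, uniqueness gives $q_{n+1}=zq_n$ up to a constant, so the equations $[q_kx]_k=0$ with $k=n$ and $k=n+1$ coincide. By \eqref{apriori}, a solution $(x_0,\ldots,x_N)$ of the equations with $n_0\le k\le N$ is determined by its first $2L$ and its last $L$ entries. The solution space therefore has dimension at most $3L$ for all $N$, and only finitely many coincidences can occur. Increase $n_0$ past them. The solutions on $[n_0-m,\infty)$ now form a space of dimension $m$. Restriction maps $V$ injectively into it, because the conditions \eqref{rec} on $q_n$ have rank $m$. This proves a).

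Consider $x\mapsto([q_nx]_n)_{n\ge n_0}$ between the spaces of sequences which are $o(r^{-n})$, with norm $\sup|x_n|r^n$. By \eqref{apriori} with $L\ge n_0$, it is bounded below on the sequences vanishing for $n<2L$. These form a closed subspace of finite codimension, so the range is closed. The range contains the finitely supported sequences, since the recurrence can be solved backwards. Hence the operator is onto, and b) follows from the open mapping theorem.
\end{proof}

\begin{Theorem}\label{poles}
Let $\zeta\in\mathbb C^*$ and $\mu(\zeta)=\tau\ge1$. If there are noncritical radii $r>|\zeta|$ arbitrarily close to $|\zeta|$, then $\zeta$ is a system pole of order $\tau$.
\end{Theorem}

\begin{proof}
We have $q_n=(z-\zeta)^\tau w_n+\mathcal O(\theta^n)$ coefficientwise, with $0<\theta<1$ and $\deg w_n\le m-\tau$. Thus, for $1\le s\le\tau$,
\[
h_n:=[q_n(z-\zeta)^{-s}]_n=\mathcal O(n^s\theta^n|\zeta|^{-n}).
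\]
Choose a noncritical $r\in(|\zeta|,|\zeta|/\theta)$ and let $x$ be given by Lemma \ref{dich} b). It is holomorphic in $|z|<r$, and by a) the series $(z-\zeta)^{-s}-x$ belongs to $V$ up to a polynomial. So $\zeta$ is a system pole of order at least $\tau$. The order of a system pole never exceeds $\mu(\zeta)$, by \cite[Theorem 2.1]{LZ1}.
\end{proof}

\section{Auxiliary results}

\subsection{Solutions of limit rows}

Put $V_R=\{F\in V:R_0(F)\ge R\}$. For a limit row $Q$, let $\mathcal S_R(Q)$ be the space of its solutions which satisfy $|b_k|R^k=\mathcal O(e^{\eps|k|})$ for every $\eps>0$. We write $b^+(z)=\sum_{k\ge0}b_kz^k$. A linear change of variable always reduces matters to $R=1$.

\begin{Lemma}\label{lift}
Let $1$ be an isolated critical radius, let $q_{n_j+k}\to Q_k$ for all $k$, and let $\eps>0$ be sufficiently small. For each $b\in\mathcal S_1(Q)$ there are $F^j\in V_1$ and a constant $C$ such that
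\[
\lim_{j\to\infty}F^j_{n_j+k}=b_k\quad(k\in\mathbb Z),\qquad |F^j_k|\le Ce^{\eps|k-n_j|}\quad(k\ge0).
\]
\end{Lemma}

\begin{proof}
As $\dim V<\infty$, the function $R_0$ takes finitely many values on $V$. So for small $\eps$ we have $V_{e^{-\eps}}=V_1$, and $e^{\pm\eps}$ are not critical. For each $j$ we may multiply the $q_n$ by unimodular constants, which does not affect Lemma \ref{dich}; we may therefore assume that $q_{n_j+k}\to Q_k$ coefficientwise.

The numbers $h_k=[Q_kb^+]_k$ vanish unless $0\le k<m$. Lemma \ref{dich} b) gives sequences $x^{j,\pm}$ with
\[
[q_nx^{j,\pm}]_n=h_{n-n_j}\quad(n\ge n_0),\qquad |x^{j,\pm}_{n_j+k}|\le Ce^{\pm\eps k}.
\]
Any pointwise cluster point of $(x^{j,+}_{n_j+k})_k$ differs from $b^+$ by a solution of $Q$ which is $\mathcal O(e^{\eps k})$ on $\mathbb Z$, and such a solution is zero. Hence $x^{j,+}_{n_j+k}\to b^+_k$. In the same way $x^{j,-}_{n_j+k}\to b^+_k-b_k$. It remains to apply Lemma \ref{dich} a) to $x^{j,+}-x^{j,-}$.
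\end{proof}

\subsection{Two lemmas on simultaneous estimates}

In this subsection $C,c$ are positive absolute constants, $\|\cdot\|_2$ is the Hilbert--Schmidt norm, and $s_1\ge s_2\ge\cdots$ are singular values.

Let $W$ be a complex space of dimension $m$, with an $M$-periodic sequence of Hermitian norms satisfying
\[
e^{-\eps}|F|_n\le|F|_{n+1}\le e^\eps|F|_n,\qquad n\in\mathbb Z.
\]
Let $\mathcal H$ be the space of $M$-periodic sequences $\psi=(\psi_n)$ in $W$, with $\|\psi\|^2=\sum_{n\bmod M}|\psi_n|_n^2$. Put $(S\psi)_n=\psi_{n+1}$ and $\Delta=S-I$, so that $\|S^{\pm1}\|\le e^\eps$. Let $\mathcal E$ be the span of the eigenvectors
\begin{equation}\label{eigen}
\psi_n=\omega^nF,\qquad F\in W,\quad \omega^M=1,\quad |\omega-1|\le\rho/4 .
\end{equation}

\begin{Lemma}\label{mult}
Let $0<\eps\le\rho\le1/2$ and let $M$ be sufficiently large in terms of $\eps$ and $\rho$. Then $\dim\mathcal E\le\rho mM$, and there is a subspace $\mathcal E'\subset\mathcal E$ such that:
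\begin{enumerate}
\item[{\rm(i)}] $\|\Delta^j\psi\|\le\sqrt2\,\rho^j\|\psi\|$ for all $\psi\in\mathcal E'$ and $j\ge0$;
\item[{\rm(ii)}] for all but $CmM\sqrt{\eps/\rho}$ residues $n$, and every $\ell\in W^*$, the functional $\psi\mapsto\ell(\psi_n)$ has norm at least $c\sqrt\rho\,|\ell|_n$ on $\mathcal E'$, where $|\ell|_n$ is the dual norm.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\alpha M$ be the number of roots $\omega$ in \eqref{eigen}. For large $M$ we have $\rho/13\le\alpha\le\rho$, and $\dim\mathcal E=\alpha mM$. We may assume $\eps\le\alpha/4$, since otherwise (ii) is vacuous for a large $C$ and $\mathcal E'=\{0\}$ will do.

Write $S|_{\mathcal E}=D+Z$ in Schur form, with $D$ diagonal and $Z$ strictly triangular; $\|Z\|_2$ is Henrici's departure from normality \cite{Hen}. The eigenvalues of $S|_{\mathcal E}$ are unimodular. Its singular values $s_i$ lie in $[e^{-\eps},e^\eps]$ and have product $1$. Therefore
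\begin{equation}\label{hen}
\|Z\|_2^2=\sum_i(s_i^2-1)=\sum_i(s_i^2-1-2\log s_i)\le4\eps^2\alpha mM.
\end{equation}
The operator $X=\rho^{-1}\Delta|_{\mathcal E}$ has spectral radius at most $1/4$. Hence $Y=\sum_{j\ge0}X^{*j}X^j$ converges, and $Y-I=X^*YX$. Let $\mathcal E'$ be spanned by the eigenvectors of $Y$ with eigenvalue at most $2$. Then (i) holds.

Let $y_1,\ldots,y_p>2$ be the other eigenvalues. Horn's inequality for the $p$ largest singular values of the product $Y^{1/2}X$ gives
\[
2^{-p}\prod_{i\le p}y_i\le\prod_{i\le p}(y_i-1)\le\prod_{i\le p}y_i\prod_{i\le p}s_i(X)^2 .
\]
By the inequality of the means, $\sum_{i\le p}s_i(X)^2\ge p/2$. On the other hand, $s_i(X)\le1/4+s_i(Z)/\rho$. Thus $p/2\le p/8+2\rho^{-2}\|Z\|_2^2$, and \eqref{hen} yields
\begin{equation}\label{codim}
p\le22(\eps/\rho)^2\alpha mM.
\end{equation}

Expand the indicator function of the set of roots in \eqref{eigen} as $\sum_{-M/2<k\le M/2}c_k\omega^k$. Then $\sum|c_k|^2=\alpha$ and $|c_k|\le1/(2|k|)$. Put
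\[
L=(\alpha\eps)^{-1/2},\qquad \phi(\omega)=\sum_{|k|\le L}c_k\omega^k,\qquad \beta=\sum_{|k|\le L}|c_k|^2,
\]
and let $M>2L$. We have $\eps L\le1/2$ and $0\le\alpha-\beta\le1/L\le\alpha/2$. Let $P,P'$ be the orthogonal projections of $\mathcal H$ onto $\mathcal E,\mathcal E'$. Since $\mathcal E$ is invariant, $\tr P\phi(S)=\tr\phi(S)|_{\mathcal E}=\beta mM$. The powers $S^k$, $|k|\le L$, are orthogonal in the Hilbert--Schmidt product, so $\|\phi(S)\|_2^2\le e^{2\eps L}\beta mM$. Consequently,
\[
\|P-\phi(S)\|_2^2\le mM\big(\alpha-\beta+\beta(e^{2\eps L}-1)\big)\le CmM\sqrt{\alpha\eps}.
\]
Together with $\|P-P'\|_2^2=p$ and \eqref{codim}, this gives
\begin{equation}\label{close}
\|P'-\phi(S)\|_2^2\le C\alpha mM\sqrt{\eps/\rho}.
\end{equation}

If $v\in\mathcal H$ is a unit vector supported on one residue $n$, then $\|\phi(S)v\|^2\ge\beta e^{-2\eps L}\ge\alpha/6$. Call $n$ exceptional if $\|P'v\|<\sqrt\alpha/5$ for some such $v$; in that case $\|(P'-\phi(S))v\|\ge\sqrt\alpha/5$. Vectors supported on different residues are orthogonal, so \eqref{close} bounds the number of exceptional residues as required. Finally, $\psi\mapsto\ell(\psi_n)$ is represented by a vector of norm $|\ell|_n$ supported on $n$. This proves (ii).
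\end{proof}

For a power series $F$ define the normalized remainder and the local majorant
\[
T_nF(z)=z^{-n}\Big(F(z)-\sum_{k<n}F_kz^k\Big),\qquad \nu_{n,\eps}(F)=\sup_{k\ge0}|F_k|e^{-\eps|k-n|}.
\]

\begin{Lemma}\label{tails}
For every $m\ge1$ and $\eta>0$ there is $K\ge10$ with the following property. Let $0<r\le1/16$ and $0<\eps\le r/K$. Let $W$ be a space of power series, $\dim W\le m$, such that every $F\in W$ satisfies $F_k=\mathcal O(e^{\eps k})$ and extends holomorphically to $\{|z|<e^{-\eps}\}\cup\{|z-1|<8r\}$. Then, for all $n$ outside a set of upper density at most $\eta$,
\begin{equation}\label{tailbound}
\max_{|z-1|\le r}|T_nF(z)|\le\frac Kr\,\nu_{n,\eps}(F)\qquad\text{for all }F\in W.
\end{equation}
\end{Lemma}

\begin{proof}
The $\nu_n=\nu_{n,\eps}$ are norms on $W$ with $e^{-\eps}\nu_n\le\nu_{n+1}\le e^\eps\nu_n$. By John's theorem there are Hermitian norms $J_l$ with $\nu_l\le J_l\le m\nu_l$. Put $\|F\|_n^2=6\eps\sum_{l\ge0}e^{-4\eps|l-n|}J_l(F)^2$. Summing geometric series, we find
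\begin{equation}\label{norms}
|F_n|\le\nu_n(F)\le\|F\|_n\le4m\,\nu_n(F),\qquad e^{-2\eps}\|F\|_n\le\|F\|_{n+1}\le e^{2\eps}\|F\|_n .
\end{equation}
Let $a=e^{-3\eps}$, $\rho=r/2$, and $M=2N$ with $N$ large. Define $|F|_n=a^{|n|}\|F\|_{|n|}$ for $|n|\le N$ and extend periodically. Lemma \ref{mult} applies with $5\eps$ in place of $\eps$. Let $\mathcal E'$ be the resulting space and $\Lambda_N$ the set of $n\in[0,N]$ for which the bound in (ii) holds. For $n\ge N$ we have $a^n\|F\|_n\le e^{-\eps(n-N)}|F|_N\le e^{-\eps(n-N)}|F|_n$. Hence, for large $N$,
\begin{equation}\label{per}
\sum_{n\ge0}a^{2n}\|\psi_n\|_n^2\le2\|\psi\|^2,\qquad \psi\in\mathcal H.
\end{equation}

Fix $z$ with $|z-1|=2r$. Below, $B$ denotes constants which may depend on $W,m,r,\eps$, but not on $N,z,j$. The function
\[
\Gamma F(t)=\frac{zF(z)-tF(t)}{z-t}=\sum_{n\ge0}T_nF(z)\,t^n
\]
is holomorphic wherever $F$ is, and $|\Gamma F(t)|\le B\|F\|_0$ for $|t-1|\le7r$. Define two operators from $\mathcal E$ to $L^2$ of the unit circle, with normalized measure:
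\[
\mathcal G\psi(t)=\sum_{n\ge0}(T_n\psi_n)(z)\,(at)^n,\qquad \mathcal F\psi(t)=\sum_{n\ge0}[\psi_n]_n\,(at)^n .
\]
On an eigenvector \eqref{eigen} they take the values $\Gamma F(a\omega t)$ and $F(a\omega t)$, so both are well defined. By \eqref{norms} and \eqref{per}, $\|\mathcal F\|\le\sqrt2$. Let $J$ be the arc $\{|t|=1,\ |t-1|\le4r\}$. We have
\begin{align}
(z-at)\,\mathcal G\psi(t)&=at\,\mathcal G\Delta\psi(t)+z\psi_0(z)-at\,\mathcal FS\psi(t),&&|t|=1,\label{off}\\
\mathcal G\psi(t)&=\sum_{i\ge0}\frac{(at)^i}{i!}\big(\Gamma(\Delta^i\psi)_0\big)^{(i)}(at),&&t\in J.\label{on}
\end{align}
Indeed, on an eigenvector \eqref{off} is the definition of $\Gamma$, and \eqref{on} is the Taylor expansion of $\Gamma F$ about $at$, evaluated at $a\omega t$.

Put $h_j=\|\mathcal G\Delta^j|_{\mathcal E'}\|_2$ and apply these identities to $\Delta^j\psi$. By (i), the map $\psi\mapsto(\Delta^j\psi)_0$ from $\mathcal E'$ to $(W,\|\cdot\|_0)$ has Hilbert--Schmidt norm at most $\sqrt{2m}\,\rho^j$, since its rank is at most $m$. For $t\in J$ the disk of radius $2r$ about $at$ lies in the disk of radius $7r$ about $1$. So \eqref{on} and Cauchy's inequalities show that $J$ contributes at most $B\sum_i(2r)^{-i}\rho^{i+j}\le 2B\rho^j$ to $h_j$. Off $J$ we use \eqref{off} and $|z-at|\ge4r-2r-3\eps\ge r$. As $\dim\mathcal E'\le2\rho mN$, we obtain
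\[
h_j\le r^{-1}h_{j+1}+\rho^j\big(Cr^{-1}\sqrt{\rho mN}+B\big).
\]
For fixed $N$, (i) gives $h_j=\mathcal O(\rho^j)$, so $r^{-j}h_j\to0$. Iteration now yields $h_0^2\le Cr^{-2}\rho mN$ for all large $N$, uniformly in $z$.

Let $g_n(z)$ be the norm of the functional $F\mapsto T_nF(z)$ on $(W,\|\cdot\|_n)$. By Parseval's identity and (ii), $h_0^2\ge c\rho\sum_{n\in\Lambda_N}g_n(z)^2$. By Cauchy's formula, $\beta_n=\max_{|z-1|\le r}g_n(z)$ is at most twice the mean of $g_n$ over $|z-1|=2r$. Since $\Lambda_N$ does not depend on $z$, it follows that
\[
\sum_{n\in\Lambda_N}\beta_n^2\le Cr^{-2}mN.
\]
Therefore, for large $N$, the number of $n\le N$ with $\beta_n>K/(4mr)$ is at most $CmN(K^{-1/2}+m^2K^{-2})$. This is less than $\eta N$ if $K$ is large. For the other indices, \eqref{tailbound} follows from \eqref{norms}.
\end{proof}

\subsection{An interpolation lemma}

The next lemma is needed only for Theorem \ref{exact}. The weight in its proof is in the spirit of the Beurling--Malliavin multipliers. We write $z=x+iy$.

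\begin{Lemma}\label{interp}
Let $\theta_n\in[-\pi,\pi]$ and $e^{i\theta_{n+1}}-e^{i\theta_n}\to0$. Suppose that $B=\{n:|\theta_n|>\sigma\}$ has density zero for some $0<\sigma<\pi$. Then there are $\sigma'<\pi$ and an entire function $G$ such that
\[
\log|G(z)|\le\sigma'|y|+o(|z|),\qquad G(n+1)/G(n)-e^{i\theta_n}\to0 .
\]
\end{Lemma}

\begin{proof}
For integers $N_2<N_3<\cdots$ and $y>0$ put
\[
h_l(z)=\sum_{n\in B\cap[N_l,N_{l+1})}\Big(\frac i{z-n}+\frac i{z+n}\Big),\qquad H=\sum_{l\ge2}h_l^{1/l},\qquad \Phi=\frac H{1+H}.
\]
Each $h_l$ is zero or has positive real part, and we take principal roots. Moreover,
\[
0\le h_l(iy)\le\pi\sup_{t\ge N_l}\frac{\#(B\cap[0,t])}t,
\]
so we can choose the $N_l$ so that $h_l(iy)^{1/l}\le2^{-l}$ for all $y>0$. Then $H$ converges by Harnack's theorem, $|\Phi|\le1$, $\Re\Phi\ge0$, and $\Phi(iy)\to0$ as $y\to\infty$. For each $l$ we have $|\Im H|\le o(1)+\tan(\pi/2l)\Re H$ as $z\to\infty$. Hence $\Im\Phi=\Im H/|1+H|^2\to0$ as $z\to\infty$. If $z$ is fixed and $n\in B\cap[N_l,N_{l+1})$, then $|h_l(n+z)|\ge y/|z|^2$. As $n\to\infty$ in $B$, we therefore have $\liminf\Re H(n+z)\ge1$ and $\liminf\Re\Phi(n+z)\ge1/2$.

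Let $u(z)=2\pi\Im\int_0^z\Phi$ for $y\ge0$, and $u(\bar z)=u(z)$. For $y>0$ we have $u_x=2\pi\Im\Phi$ and $u_y=2\pi\Re\Phi\ge0$. So $u$ is Lipschitz and subharmonic, $u(z)=o(|z|)$, and $u(n+x)-u(n)\to0$ locally uniformly in $x$. For $n\to\infty$ in $B$ we also have $u(n+z)-u(n)\ge\pi|y|-o(1)$ locally uniformly. Choose $c>0$ with $\sigma'=\sigma+c<\pi$ and set
\[
U=u+\sigma|y|+c\sqrt{1+y^2},\qquad a_n=\exp\Big(u(n)+i\sum_{k<n}\theta_k\Big).
\]
Let $L_n\uparrow\infty$ so slowly that $L_n=\mathcal O(\log n)$, $L_{2n}/L_n\to1$, and, for large $n$,
\begin{equation}\label{slow}
U(n+z)-u(n)\ge(|\theta_n|+c)|y|-1\quad(|z|\le L_n),\qquad
\max_{|k|\le L_n}\Big|\frac{a_ne^{ik\theta_n}}{a_{n+k}}-1\Big|=o(1).
\end{equation}
We use only indices $n$ for which the first inequality holds and $L_n\ge\max(1,2/\sigma)$.

Take a smooth $\chi$ supported in the unit disk with $\int_{\mathbb R}\chi\,dx=1$, and put
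\[
P_n(z)=a_n\,\chi\Big(\frac{z-n}{L_n}\Big)e^{i\theta_n(z-n)},\qquad \omega_n(z)=\frac{|x-n+i(|y|+L_n)|}{L_n}.
\]
By \eqref{slow}, $|P_n|\le Ce^U$ and $|\bar\partial P_n|\le CL_n^{-1}e^{U-c|y|}$. The function $2\sigma|y|-4\log\omega_n$ is even in $y$ and harmonic off $\mathbb R$, and its normal derivative on $\mathbb R$ is at least $2\sigma-4/L_n\ge0$. Thus $\varphi_n=2U-4\log\omega_n$ is the sum of $2c\sqrt{1+y^2}$ and a subharmonic function which is Lipschitz uniformly in $n$. Mollifying the latter changes it by a bounded amount.

H\"ormander's theorem \cite[Lemma 4.4.1]{Hor} solves $\bar\partial w=g$ with $\int|w|^2e^{-\varphi}\le C\int|g|^2e^{-\varphi}/\varphi_{z\bar z}$ for smooth strictly subharmonic $\varphi$. It gives $w_n$ with $\bar\partial w_n=\bar\partial P_n$ and
\[
\int|w_n|^2e^{-\varphi_n}\le C\int|\bar\partial P_n|^2e^{-\varphi_n}(1+y^2)^{3/2}\le C/L_n .
\]
The Cauchy--Pompeiu formula on disks of radius at most one then yields $|w_n|\le CL_n^{-1/2}\omega_n^{-2}e^U$.

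Let $G=\sum_nL_n^{-1}(P_n-w_n)$. The sum $\sum_nL_n^{-3/2}\omega_n(z)^{-2}$ converges locally uniformly, is bounded, and tends to zero as $x\to+\infty$ (separate the terms with $x/2\le n\le2x$). So $G$ is entire and $|G|\le Ce^U$. At integers $p\to\infty$, \eqref{slow} and the convergence of Riemann sums give
\[
G(p)/a_p=\sum_nL_n^{-1}\chi\big((p-n)/L_n\big)+o(1)\to1 .
\]
Since $a_{p+1}/a_p-e^{i\theta_p}\to0$, the lemma follows.
\end{proof}

\section{Main results}

Let $E$ be a subset of the circle $|z|=R$. Denote by $\kappa(E)$ the codimension in $V_R$ of the subspace of functions which are regular at all points of $E$. Thus $\zeta$ is a system singularity if and only if $\kappa(\{\zeta\})\ge1$. For a limit row $Q$, denote by $\kappa_Q(E)$ the codimension in $\mathcal S_R(Q)$ of the subspace of those $b$ for which $b^+$ is regular at all points of $E$.

\begin{Theorem}\label{main}
Let $\Lambda\subset\mathbb N$ have positive upper density. There is a limit row $Q$ along $\Lambda$ such that
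\[
\kappa(E)\ge\kappa_Q(E)
\]
for every isolated critical radius $R$ and every $E\subset\{|z|=R\}$. In particular, for $b\in\mathcal S_R(Q)$, every singular point of $b^+$ on $|z|=R$ is a system singularity.
\end{Theorem}

\begin{proof}
Enumerate the triples $(R_i,\xi_i,r_i)$, $i\ge1$, where $R_i$ is an isolated critical radius, $\xi_i$ runs through a countable dense subset of $|z|=R_i$, and $r_i\in(0,1/16]$ is rational. Let $W_i$ consist of the elements of $V_{R_i}$ which extend holomorphically to $|z-\xi_i|<8r_iR_i$. Choose $\eta_i>0$ whose sum is less than the upper density of $\Lambda$. Apply Lemma \ref{tails} to the functions $F(\xi_iz)$, $F\in W_i$, with $\eta_i$, $r_i$ and an admissible $\eps_i$, and let $B_i$ be the exceptional set. We can choose $n_j\to\infty$ with $n_j\in\Lambda\setminus(B_1\cup\cdots\cup B_j)$. Passing to a subsequence, we obtain a limit row $Q$.

Fix $R$ and $E$, and assume $R=1$. Suppose that $\kappa_Q(E)\ge p:=\kappa(E)+1$. Then there are $b^1,\ldots,b^p\in\mathcal S_1(Q)$ such that $b^+$ has a singular point in $E$ for every nontrivial combination $b$ of them. As these combinations form a finite dimensional space, the same holds with a finite set $E_0\subset E$ in place of $E$. Let $W\subset V_1$ be the space of functions regular on $E$. For each $\zeta\in E_0$ choose $i=i(\zeta)$ with $R_i=1$, $|\zeta-\xi_i|<r_i$ and $W\subset W_i$.

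Apply Lemma \ref{lift} to each $b^\nu$, with $\eps\le\min_\zeta\eps_{i(\zeta)}$, and call the resulting functions $F^{j,\nu}$. Since $W$ has codimension $p-1$ in $V_1$, there are unit vectors $c^j\in\mathbb C^p$ such that $F^j=\sum_\nu c^j_\nu F^{j,\nu}\in W$. We may assume that $c^j\to c$. With $b=\sum_\nu c_\nu b^\nu$ we have
\[
F^j_{n_j+k}\to b_k,\qquad \sup_j\nu_{n_j,\eps}(F^j)<\infty .
\]
Hence $T_{n_j}F^j\to b^+$ in $|z|<e^{-\eps}$. By \eqref{tailbound}, these functions are uniformly bounded on each disk $|z-\xi_i|<r_i$, $i=i(\zeta)$, and this disk meets $|z|<e^{-\eps}$. By Vitali's theorem $b^+$ extends holomorphically to it. So $b^+$ is regular on $E_0$, a contradiction.
\end{proof}

\begin{Corollary}\label{C2}
Let $|\zeta|$ be an isolated critical radius and let $\Lambda$ have positive upper density. Suppose that, for each fixed $k\in\mathbb Z$, at least $\tau\ge1$ zeros of $q_{n+k}$ tend to $\zeta$ as $n\to\infty$ in $\Lambda$. Then $\zeta$ is a system singularity and $\kappa(\{\zeta\})\ge\tau$. In particular, $\kappa(\{\zeta\})\ge\lambda(\zeta)$.
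\end{Corollary}

\begin{proof}
In a limit row along $\Lambda$, every $Q_k$ is divisible by $(z-\zeta)^\tau$. So $b_k=p(k)\zeta^{-k}$ is a solution for every polynomial $p$ of degree less than $\tau$, and $b^+$ has a pole at $\zeta$ unless $p\equiv0$.
\end{proof}

We now show that isolation cannot be weakened. The idea of steering solutions by small perturbations in the absence of domination goes back to Millionshchikov and Ma\~n\'e; compare \cite{BB}.

\begin{Theorem}\label{nec}
Suppose that, for large $n$, $q_n$ has $m$ zeros in a fixed compact subset of $\mathbb C^*$, and let $\lambda(\zeta)\ge1$. The following are equivalent.
\begin{enumerate}
\item[{\rm a)}] $|\zeta|$ is an isolated critical radius.
\item[{\rm b)}] $\zeta$ is a system singularity of every system which has the same limit rows as $(\mathbf f,\mathbf m)$.
\end{enumerate}
If {\rm a)} fails, one of these systems has no system singularity at all on $|z|=|\zeta|$.
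\end{Theorem}

\begin{proof}
Both a) and the condition $\lambda(\zeta)\ge1$ depend only on the limit rows, so a) implies b) by Corollary \ref{C2}. Now let $\zeta=1$ and assume that a) fails.

The limit rows form a compact metric space $\Omega$ in the product topology. The shift $s$ is a homeomorphism of $\Omega$. It is chain transitive, as on any $\omega$-limit set: any two points are joined by a pseudo-orbit with arbitrarily small jumps. Let $A(Q)$ be the matrix which maps $(b_{-m},\ldots,b_{-1})$ to $(b_{1-m},\ldots,b_0)$ for solutions $b$ of $Q$. It is invertible, is continuous in $Q$, and fixes $\mathbf 1=(1,\ldots,1)$. Write $A^k$ for the iterates of the map $(Q,v)\mapsto(sQ,A(Q)v)$.

We use Selgrade's theorem (\cite{Sel}, \cite[Section 5.2]{CK}; the discrete time version follows by suspension). It says that $\Omega\times\mathbb C^m$ is a direct sum of continuous invariant subbundles $\mathbb E_1,\ldots,\mathbb E_l$ whose projectivizations are the maximal chain transitive sets of the induced projective map. Moreover, this is the finest splitting in which each $\mathbb E_i$ dominates $\mathbb E_{i+1}$; that is, $\|A^kw\|\le C\theta^k\|A^kv\|$, with $\theta<1$, for $k\ge0$ and unit vectors $v\in\mathbb E_i$, $w\in\mathbb E_{i+1}$ over the same point. We apply it to the underlying real bundle; by uniqueness the $\mathbb E_i$ are complex.

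The constant section $\mathbf 1$ lies in one of these bundles, say $\mathbb E$, of rank $p$. By comparison with $\mathbf 1$, the sum $\mathbb E^u$ of the preceding bundles is uniformly expanded, and the sum $\mathbb E^s$ of the following ones is uniformly contracted. The dual bundle $\mathbb E^*$, with the action $\ell\mapsto\ell\circ A^{-1}$, has no nontrivial dominated splitting because $\mathbb E$ has none. So its projectivization is also chain transitive. Put
\[
\gamma^\pm=\lim_{k\to\infty}\frac1k\log\max_\Omega\|A^{\pm k}|_{\mathbb E}\|\ge0 .
\]
By subadditivity these limits are infima. If $\gamma^+=\gamma^-=0$, the splitting $\mathbb E^u\oplus\mathbb E\oplus\mathbb E^s$ shows that no $r\ne1$ close to $1$ is critical. Hence one of $\gamma^\pm$ is positive.

By a $\delta$-chain we mean a sequence of points $\omega_n\in\Omega$ and invertible matrices $B_n$ such that $\omega_{n+1}$ is $\delta$-close to $s\omega_n$, $\|B_n-A(\omega_n)\|<\delta$, and $B_n$ maps the fibers of $\mathbb E^u,\mathbb E,\mathbb E^s$ at $\omega_n$ onto those at $\omega_{n+1}$. For small $\delta$, such chains expand $\mathbb E^u$ and contract $\mathbb E^s$ at a uniform exponential rate. A small jump in the projectivization of $\mathbb E$ or $\mathbb E^*$ is realized by a matrix close to the identity which respects the splitting. So, by chain transitivity and compactness, there is $N(\delta)$ such that any line in $\mathbb E$ can be carried to any other by a $\delta$-chain of length at most $N(\delta)$ which passes $\delta$-close to all points of $\Omega$. The same holds in $\mathbb E^*$. We call this steering.

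We shall construct an infinite chain, with $\delta\to0$ along it and with infinitely many steerings, such that $\Pi_n=B_{n-1}\cdots B_0$ satisfies
\begin{equation}\label{goal}
\limsup_{n\to\infty}\|\Pi_nv\|^{1/n}\ne1,\qquad v\in\mathbb C^m\setminus\{0\}.
\end{equation}
This upper limit is the largest of those of the three components of $v$, so it suffices to treat $v\in\mathbb E(\omega_0)$.

Suppose first that $\gamma^+>0$. Fix a basis of $\mathbb E^*(\omega_0)$ and run through it cyclically, treating one covector $\ell$ at each stage. Steer the current image of $\ell$ to a covector which is contracted by the factor $e^{-\gamma^+L}$, or more, along a true orbit of length $L$; then follow that orbit. If $L$ is large compared with $N(\delta)$ and with the length already constructed, at the end of the stage $\|\ell\circ\Pi_n^{-1}|_{\mathbb E}\|\le e^{-\gamma^+n/2}$. This means that $\|\Pi_nv\|\ge e^{\gamma^+n/2}|\ell(v)|$, and \eqref{goal} follows.

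Suppose now that $\gamma^+=0<\gamma^-$, and put $\gamma=\gamma^-/(4p)$. By uniform continuity there is $C\ge1$ such that, for all small $\delta$, any $k$ steps of a $\delta$-chain have norm at most $Ce^{\gamma k}$ on $\mathbb E$. Build a block as follows. Fix an orthonormal basis of the current fiber of $\mathbb E$ and $L\ge N(\delta)$. For each basis vector in turn, steer its current image to a vector contracted by $e^{-\gamma^-L}$, or more, along a true orbit of length $L$, and follow that orbit. The block has length at most $2pL$. It maps each basis vector to one of norm at most $C^2e^{2pL\gamma-\gamma^-L}=C^2e^{-\gamma^-L/2}$, so its norm on $\mathbb E$ is at most $e^{-\gamma^-L/4}$ for large $L$. Concatenate such blocks, letting $\delta\to0$ so slowly that the block which starts at $n$ has length $o(n)$. Then $\limsup\|\Pi_n|_{\mathbb E}\|^{1/n}\le e^{-\gamma^-/(8p)}$, and \eqref{goal} holds again.

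Finally, for $v\in\mathbb C^m$ let $F^v_n$ be the first coordinate of $\Pi_nv$. Consider the system formed by the series $F^v$, with $v$ in a basis of $\mathbb C^m$, and the multi-index $(1,\ldots,1)$. Uniformly in $v$,
\[
(F^v_n,\ldots,F^v_{n+m})=(b_{-m},\ldots,b_0)+o(\|\Pi_nv\|),
\]
where $b$ is the solution of the row $\omega_n$ with $(b_{-m},\ldots,b_{-1})=\Pi_nv$. So, for large $n$, the denominator of index $n+m$ of this system is unique, and its distance to the polynomial $(\omega_n)_0$ tends to zero. The limit rows of the system are therefore the accumulation points of $(\omega_n)$, which fill $\Omega$. By \eqref{goal}, $R_0(F^v)\ne1$ for all $v$.
\end{proof}

Every sequence of polynomials of degree $m$ with $q_n(0)\ne0$ is the sequence of denominators of a fundamental system of solutions of \eqref{rec}, with $\mathbf m=(1,\ldots,1)$. Take $q_n(z)=(z-1)(z+e^{\eta\sin\sqrt n})$ with $\eta>0$. Its critical radii fill $[e^{-\eta},e^\eta]$. Thus C2) can fail even when one zero tends to $1$ and the other moves slowly in an arbitrarily small neighborhood of $-1$.

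\section{Applications to slowly varying and nearly constant denominators}

We say that the zeros \emph{rotate slowly} if $\dist(q_{n+1},q_n)\to0$ and, for large $n$, $q_n$ has $m$ zeros whose moduli, in increasing order, have finite nonzero limits. The zeros may collide, and their arguments need not converge. Condition \eqref{conv} is a special case. For a subspace $W\subset V$, let $\Sigma(W)$ be the set of points $\zeta\in\mathbb C^*$ which are singular for some $F\in W$ with $R_0(F)=|\zeta|$. It is compact, because $\dim W<\infty$.

\begin{Theorem}\label{count}
Suppose that the zeros rotate slowly, and let $W$ be a subspace of $V$. Every open set $O\supset\Sigma(W)$ contains at least $\dim W$ zeros of $q_n$, counting multiplicities, for all $n$ outside a set of density zero.
\end{Theorem}

\begin{proof}
Otherwise apply Theorem \ref{main} to the set of exceptional indices. The resulting limit row is a constant polynomial $Q$ of degree $m$. By Hurwitz's theorem it has fewer than $\dim W$ zeros in $O$. The critical radii are the limits of the moduli, so they are isolated. For $E\subset C_R=\{|z|=R\}$, $\kappa_Q(E)$ is the number $Z(E)$ of zeros of $Q$ in $E$.

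Put $V_R'=\{F\in V:R_0(F)>R\}$, so that $\kappa(C_R)=\dim V_R/V_R'$. Summing over the critical radii, we get
\[
m=\sum_RZ(C_R)\le\sum_R\dim V_R/V_R'\le m .
\]
Hence $\kappa(C_R)=Z(C_R)$, and $R_0(F)$ is a critical radius for every nonzero $F\in V$. The elements of $(W\cap V_R)+V_R'$ are regular on $E=C_R\setminus\Sigma(W)$. Therefore
\[
\dim\frac{W\cap V_R}{W\cap V_R'}\le\kappa(C_R)-\kappa(E)\le Z(C_R)-Z(E)=Z(C_R\cap\Sigma(W)).
\]
Summing over $R$, we find at least $\dim W$ zeros of $Q$ in $\Sigma(W)$, a contradiction.
\end{proof}

\begin{Corollary}\label{single}
Suppose that the zeros rotate slowly and let $F$ be as in \eqref{comb}. Let $\Sigma$ be the set of singular points of $F$ in the closure of $D_{m^*-1}(F)$. Every neighborhood of $\Sigma$ contains at least $m^*$ zeros of $q_n$ for all $n$ outside a set of density zero. In particular, under \eqref{conv} at least $m^*$ zeros of $q$, counting multiplicities, lie in $\Sigma$.
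\end{Corollary}

\begin{proof}
Take $W=\{pF:\deg p<m^*\}$. If $p\not\equiv0$, then $F$ is meromorphic with fewer than $m^*$ poles in the disk of convergence of $pF$. So $\Sigma(W)\subset\Sigma$.
\end{proof}

The next theorem shows that the asymptotics of such a row force no further system singularities.

\begin{Theorem}\label{exact}
Suppose that the zeros of $q_n$ rotate slowly. For $\zeta\in\mathbb C^*$ the following are equivalent.
\begin{enumerate}
\item[{\rm a)}] For every neighborhood $O$ of $\zeta$, the set of $n$ for which $q_n$ has a zero in $O$ has positive upper density.
\item[{\rm b)}] $\zeta$ is a system singularity of every system with the same $m$ whose denominators $\widetilde q_n$ satisfy $\dist(\widetilde q_n,q_n)\to0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Slow rotation and a) are inherited by $\widetilde q_n$. So a) implies b), by Theorem \ref{count} with $W=V$ and the compactness of $\Sigma(V)$.

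Assume that a) fails, and normalize $\zeta=-1$. Number the zeros $\zeta_{n,\nu}=|\zeta_{n,\nu}|e^{-i\theta_{n,\nu}}$, $|\theta_{n,\nu}|\le\pi$, so that $\zeta_{n+1,\nu}-\zeta_{n,\nu}\to0$ for $\nu=1,\ldots,m$. Then $|\zeta_{n,\nu}|$ has a limit $R_\nu$. If $R_\nu=1$, let $G_\nu$ be given by Lemma \ref{interp} for $(\theta_{n,\nu})_n$. Otherwise let $(G_\nu(n))$ be a sequence of nonzero numbers with $G_\nu(n-1)/G_\nu(n)=\zeta_{n,\nu}$ for large $n$. There are $\eta_n\to0$, $\eta_n\ge1/n$, such that
\[
G_\nu(n-k)/G_\nu(n)=(R_\nu e^{-i\theta_{n,\nu}})^k+\mathcal O(\eta_n),\qquad 0\le k\le m.
\]
To separate colliding zeros, put $\phi(z)=\sum_{l\ge1}2^{-l}N_l\log(1+z/N_l)$ with $N_l\ge1$. In $\Re z\ge0$ it is holomorphic and $o(|z|)$, and $|\phi''(x)|\le1/x$ for $x>0$. The numbers $\delta_n=\phi'(n)$ tend to zero, and $\delta_n\ge2^{-l-1}$ for $n\le N_l$. Choose the $N_l$ so large that $\eta_n=o(\delta_n^{m^2})$. The series with coefficients $F^\nu_n=G_\nu(n)e^{-\nu\phi(n)}$ satisfy
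\[
F^\nu_{n-k}/F^\nu_n=\xi_{n,\nu}^k+\mathcal O(\eta_n),\qquad \xi_{n,\nu}=R_\nu e^{\nu\delta_n-i\theta_{n,\nu}} .
\]
For large $n$ the moduli of the $\xi_{n,\nu}$ differ by at least $c\delta_n$. Comparison with the Vandermonde matrix shows that $(F^\nu_{n-k}/F^\nu_n)_{1\le\nu\le m,\,0\le k<m}$ has an inverse of norm $\mathcal O(\delta_n^{-m^2})=o(1/\eta_n)$, which is $o(n)$.

This has two consequences for the system $(F^1,\ldots,F^m)$ with multi-index $(1,\ldots,1)$. First, its denominators are unique and equal $\prod_\nu(z-\xi_{n,\nu})+o(1)$, so $\dist(\widetilde q_n,q_n)\to0$. Second, $R_0(\sum c_\nu F^\nu)=\min\{R_\nu:c_\nu\ne0\}$. A combination of radius $1$ thus involves only the $F^\nu$ with $R_\nu\ge1$.

By Lindel\"of's theorem \cite[Chapter V]{Lin}, if $g$ is holomorphic in $\Re z\ge0$ and $\log|g(z)|\le\sigma'|\Im z|+o(|z|)$ with $\sigma'<\pi$, then $\sum g(n)z^n$ continues to the sector $\sigma'<\arg z<2\pi-\sigma'$. So every $F^\nu$ with $R_\nu=1$ is regular at $-1$, and $-1$ is not a system singularity.
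\end{proof}

In our last result neither slow variation nor isolation is assumed.

\begin{Theorem}\label{stable}
Let $q\not\equiv0$, $\deg q\le m$, and $q(\zeta)=0$ with $\zeta\ne0$. Let $\tau$ be the largest multiplicity of a zero of $q$ on $|z|=|\zeta|$. There are $\delta_0,C>0$, depending only on $q$ and $m$, such that if
\[
\limsup_{n\to\infty}\dist(q_n,q)<\delta\le\delta_0,
\]
then some $F\in V$ is holomorphic in $|z|<|\zeta|-C\delta^{1/\tau}$ and has no holomorphic extension to the disk $|z-\zeta|<2C\delta^{1/\tau}$.
\end{Theorem}

\begin{proof}
We may assume that $\zeta=1$ and $\|q_k-q\|<\delta$ for $k\ge n_0$. Put $q_k=q$ for $k<n_0$. On two-sided sequences define $\mathcal Lx=([q_kx]_k)_k$ and $\mathcal L_0x=([qx]_k)_k$. Given $n$, let $X_\pm$ be the space with norm $\sup_k|x_k|e^{\mp\eps(k-n)}$. For small $\eps$, the inverse of $\mathcal L_0$ on $X_\pm$ is convolution with the Laurent coefficients of $1/q$ on $|z|=e^{\mp\eps}$. By partial fractions its norm is at most $C_1\eps^{-\tau}$. Also $\|\mathcal L-\mathcal L_0\|\le e^m\delta$.

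Define $\eps$ by $\eps^\tau=9C_1e^m\delta$. Then $\mathcal L$ is invertible on $X_\pm$ and $\|\mathcal L^{-1}\mathcal L_0-I\|\le1/8$. The same estimate applies to every limit row. So $e^{-\eps}$ is not critical, and we may take $n_0$ as in Lemma \ref{dich}.

Let $u^+$ be the indicator function of $\{k\ge n\}$ and $u^-=u^+-1$. Since $q(1)=0$, we have $\mathcal L_0u^+=\mathcal L_0u^-$. Compute $x^\pm=\mathcal L^{-1}\mathcal L_0u^\pm$ in $X_\pm$ and put $x=x^+-x^-$. Then $\mathcal Lx=0$ and $|x_k-1|\le\frac14e^{\eps|k-n|}$. Lemma \ref{dich} a) turns $x$ into an element $F$ of $W=\{F\in V:F_k=\mathcal O(e^{\eps k})\}$. For all large $n$ it satisfies
\[
\nu_{n,2\eps}(F)\le2,\qquad |T_nF(e^{-2\eps})|\ge\frac1{1-e^{-2\eps}}-\frac1{4(1-e^{-\eps})}\ge\frac1{4\eps}.
\]
Let $K$ be the constant of Lemma \ref{tails} for $\eta=1/2$, and put $r=9K\eps$, which is at most $1/16$ if $\delta_0$ is small. Suppose that all the elements of $W$ extend to $|z-1|<8r$. That lemma, with $2\eps$ in place of $\eps$, gives $1/(4\eps)\le2K/r=2/(9\eps)$, which is false. The theorem follows with $C\delta^{1/\tau}=4r$.
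\end{proof}

The exponent $1/\tau$ cannot be improved. For $q=(z-1)^m$, $d=1$ and $f=1/(q-\delta)$, the denominators are $q-\delta$, and all the singular points of the elements of $V$ are at distance $\delta^{1/m}$ from $1$.

\end{document}
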